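\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{claim}[theorem]{\bf Claim}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{example}[theorem]{\bf Example}
\newcommand{\enp}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lk}{{\rm lk}}
\newcommand{\proj}{{\rm proj}}
\newcommand{\tH}{\widetilde{H}}

\title{Topological Connectivity of Random Subcomplexes of Buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Delta$ be a finite irreducible building of rank $d\geq 2$ in which the least number of chambers on a panel is $q+1\geq 3$. Let $X_p$ be the subcomplex induced on a random set of vertices, each chosen independently with probability $p$. Schesler and Zaremsky proved that in type $A_d$ the complex $X_{1/2}$ is $\lfloor (d-1)/2\rfloor$-connected with high probability, and conjectured that it is $(d-2)$-connected. We prove their conjecture, for buildings of every type: for fixed $d$ and $q\to\infty$,
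\[
\Pr\left[X_{1/2}\text{ is not }(d-2)\text{-connected}\right]=e^{-\Theta(q)}.
\]
We also show that the threshold for the vanishing of $\tH_{d-2}(X_p;\Z)$ has order $\log q/q$. Outside the types $A_3,B_3,D_4$ the same holds for $(d-2)$-connectivity. An application gives the optimal higher fibering of the right-angled Coxeter group defined by $\Delta$ when $q$ is large.
\end{abstract}

\section{Introduction}
\label{s:intro}

Let $\Delta$ be a finite thick building of rank $d$, regarded as a $(d-1)$-dimensional simplicial complex on a vertex set $V$. Its simplices with $d$ vertices are the \emph{chambers} and those with $d-1$ vertices are the \emph{panels}. Let $q+1\geq 3$ be the least number of chambers that contain a panel. For $S\subset V$ write $\Delta[S]$ for the subcomplex induced on $S$. Call $S$ \emph{$p$-random} if it contains each vertex independently with probability $p$, and in that case write $X_p=\Delta[S]$. In particular, $X_{1/2}$ is a uniformly random induced subcomplex of $\Delta$.

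\begin{example}
The building $A_d(q)$ is the order complex of the poset of proper nonzero subspaces of $\F_q^{d+1}$. Here $X_p$ is the order complex of a random family of subspaces.
\end{example}

A complex is \emph{$r$-acyclic} if its reduced integral homology vanishes in all degrees $j\leq r$. Both $(-1)$-connected and $(-1)$-acyclic mean that the complex has a vertex, and both conditions are void for $r\leq -2$. By the Solomon--Tits theorem $\Delta$ is $(d-2)$-connected. Schesler and Zaremsky \cite{SZ23} asked how much of this connectivity passes to $X_{1/2}$. They obtained connectivity and simple connectivity for several classes of buildings, and the following result in higher degrees.

\begin{theorem}[{\cite[Theorem 8.7]{SZ23}}]
\label{t:sz}
Fix $d\geq 2$. As the prime $q$ tends to infinity, the proportion of induced subcomplexes of $A_d(q)$ that are $\lfloor (d-1)/2\rfloor$-connected tends to $1$.
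\end{theorem}

They conjectured that most induced subcomplexes are in fact $(d-2)$-connected \cite[Conjectures 8.10 and 8.11]{SZ23}. Theorem \ref{t:sz} reaches this degree only for $d\leq 3$, and we know of no later improvement. Put
\[
f(\Delta,p)=\Pr\left[X_p\text{ is not }(d-2)\text{-connected}\right].
\]
Our first theorem settles the conjecture in all types.

\begin{theorem}
\label{t:conj}
For every $d\geq 2$ there are constants $a,b,c>0$ such that for every irreducible $\Delta$ of rank $d$ and every $0<p<1$:
\begin{itemize}
\item[(i)] $f(\Delta,p)\leq q^a\exp(-c\,p^b q)$.
\item[(ii)] $f(\Delta,p)\geq p^b(1-p)^{q+1}$.
\end{itemize}
\end{theorem}

Thus $f(\Delta,1/2)=e^{-\Theta(q)}$. A reducible building is the join of its irreducible factors, and $X_p$ is the join of their random subcomplexes. A factor of rank one loses all its vertices with probability at most $(1-p)^{q+1}$. Hence the bound $f(\Delta,1/2)\leq e^{-\Omega(q)}$ holds for all finite thick buildings of rank $d$.

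The second theorem shows that far fewer than half of the vertices suffice.

\begin{theorem}
\label{t:thr}
Fix $d\geq 2$ and let $\Delta$ be irreducible of rank $d$.
\begin{itemize}
\item[(i)] There are constants $a,c>0$, depending only on $d$, such that
\[
\Pr\left[X_p\text{ is not }(d-2)\text{-acyclic}\right]\leq q^a e^{-cpq}.
\]
If the type of $\Delta$ is not $A_3$, $B_3$ or $D_4$, then also $f(\Delta,p)\leq q^ae^{-cpq}$.
\item[(ii)] Fix $\epsilon>0$. If $pq\to\infty$ and $pq\leq(1-\epsilon)\log q$, then $\tH_{d-2}(X_p;\Z)\neq 0$ with probability tending to $1$.
\end{itemize}
\end{theorem}

The motivation in \cite{SZ23} comes from the right-angled Coxeter group $\Gamma_\Delta$. It is generated by involutions indexed by $V$, two of which commute when they span an edge. Theorem \ref{t:sz} yields an epimorphism from the commutator subgroup $\Gamma_\Delta'$ to $\Z$ whose kernel is of type $F_{\lfloor (d+1)/2\rfloor}$. Theorem \ref{t:conj} raises the index to its largest possible value.

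\begin{corollary}
\label{c:fib}
Let $\Delta$ be a finite thick building of rank $d\geq 2$ with $q$ sufficiently large in terms of $d$. Then $\Gamma'_\Delta$ maps onto $\Z$ with kernel of type $F_{d-1}$. No finite index subgroup of $\Gamma_\Delta$ maps onto $\Z$ with kernel of type $FP_d$.
\end{corollary}

Our starting point is the argument of Meshulam and Moyal \cite{MM24} for the order complex of a random permutation. They cover that complex by the cones above its minimal elements and observe that the intersections are complexes of the same kind. The nerve theorem then turns connectivity into a recursion. (Kahle \cite{Kahle09} treated random clique complexes in a related way.) We use this scheme twice. For Theorem \ref{t:conj} it is applied to a poset whose elements are the star-shaped subcomplexes of $\Delta$ that survive in $X_p$. For Theorem \ref{t:thr} it is applied in homological form, and the intersections are random subcomplexes of buildings of smaller rank. This second recursion stops one degree short, and the last degree is reached by an inequality on random sums of subspaces.

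Section \ref{s:cones} introduces the star-shaped subcomplexes, and Section \ref{s:suff} derives the two recursive criteria (Propositions \ref{p:nerve} and \ref{p:cover}). The inequality on subspaces (Proposition \ref{p:key}) is proved in Section \ref{s:key}. These are combined in Section \ref{s:upper} to give part (i) of both theorems. Part (ii) of both is proved in Section \ref{s:lower}, and Corollary \ref{c:fib} in Section \ref{s:fib}. Section \ref{s:con} lists some questions that remain.

\section{Cones in a Building}
\label{s:cones}

Let $(W,I)$ be the Coxeter system of $\Delta$, with length function $\ell$, longest element $w_0$ and Weyl distance $\delta$. Let $V_i$ be the set of vertices of type $i\in I$, and let $V_J=\bigcup_{i\in J}V_i$. The empty set counts as a simplex, and $n$ denotes the number of simplices of $\Delta$. For chambers $e,x$ let $[e,x]$ be the set of chambers on minimal galleries from $e$ to $x$. It lies in one apartment, so it has at most $|W|$ elements. We use the following standard facts.

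\begin{itemize}
\item[(B1)] Let $\sigma$ be a simplex of type $I\setminus J$. Its link $\lk(\sigma)$ is a building of type $(W_J,J)$. For a chamber $e$, the values $\delta(e,x)$ over the chambers $x\supset\sigma$ form a coset $wW_J$. The shortest value is taken at a unique chamber $\proj_\sigma e$, which belongs to $[e,x]$ for all $x\supset\sigma$. See \cite{AB08}.
\item[(B2)] The number $q_i+1$ of chambers on a panel of type $I\setminus\{i\}$ depends only on $i$. If $w=i_1\cdots i_k$ is reduced, then $q_w=q_{i_1}\cdots q_{i_k}$ chambers lie at Weyl distance $w$ from any given chamber. In particular, simplices of equal type lie in equally many chambers. See \cite{Parkinson06}.
\item[(B3)] By the Feit--Higman theorem the labels of the diagram are at most $8$, so $|W|\leq\omega$ for a constant $\omega=\omega(d)$. If $\Delta$ is irreducible, then $q_i\leq q^3$ for all $i$, by the inequalities of Higman and Haemers--Roos. In that case $n\leq q^{O(1)}$, with a constant depending only on $d$. See \cite{VM98}.
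\end{itemize}

A \emph{cone with apex $e$} is the subcomplex generated by a nonempty set $\mathcal{A}$ of chambers such that $[e,x]\subset\mathcal{A}$ for all $x\in\mathcal{A}$. For a nonempty family $F$ of simplices, let $K(e,F)$ be the subcomplex generated by
\[
\bigcup_{\sigma\in F}\,[e,\proj_\sigma e].
\]
By (B1) this is the smallest cone with apex $e$ that contains $F$. It has at most $\omega|F|$ chambers. The next claim is Bj\"orner's shelling of a building \cite{Bjorner84}, restricted to a cone.

\begin{claim}
\label{c:shell}
Every cone is $(d-2)$-connected.
\end{claim}
\pf
List $\mathcal{A}$ by increasing distance from $e$. Suppose that a face $\tau$ of $x\in\mathcal{A}$ lies in an earlier chamber. Then $x\neq\proj_\tau e$, so some minimal gallery from $e$ to $x$ passes through $\proj_\tau e$ and from there on consists of chambers containing $\tau$. Its next to last chamber is an earlier member of $\mathcal{A}$ that meets $x$ in a panel containing $\tau$. The list is therefore a shelling.
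\enp

Let $N(e)$ be the set of vertices that lie in no chamber opposite to $e$. We shall choose $e$ at random, as in the expansion estimates of Lubotzky, Meshulam and Mozes \cite{LMM16}.

\begin{proposition}
\label{p:spread}
\begin{itemize}
\item[(i)] For every simplex $\sigma$, all vertices of $K(e,\{\sigma\})$ lie in $\sigma\cup N(e)$. Consequently $\Delta[S\cup N(e)]$ is a cone for every $S\subset V$.
\item[(ii)] If $e$ is a uniformly random chamber, then $\Pr[\sigma\subset N(e)]\leq\omega q^{-|\sigma|}$ for every simplex $\sigma$.
\end{itemize}
\end{proposition}
\pf
For a chamber $x$ put $u(x)=w_0\delta(e,x)$, so that $\ell(u(x))=\ell(w_0)-\ell(\delta(e,x))$. By (B1), the vertex of type $i$ in $x$ belongs to $N(e)$ iff $w_0\notin\delta(e,x)W_{I\setminus\{i\}}$. This holds iff $i$ occurs in the reduced words of $u(x)$.

(i) Let $x=\proj_\sigma e$. If $i$ is not the type of a vertex of $\sigma$, then right multiplication by $i$ lengthens $\delta(e,x)$ and so shortens $u(x)$. Hence $i$ occurs in $u(x)$, and $x\subset\sigma\cup N(e)$. Now let $y\in[e,x]$. Then $u(y)=u(x)\delta(y,x)^{-1}$, and the lengths add. If the vertex of type $i$ in $y$ is not in $N(e)$, then $i$ does not occur in $u(y)$, hence not in $\delta(y,x)$. That vertex therefore belongs to $x$. This proves the first statement. It follows that $\Delta[S\cup N(e)]=K(e,F)$, where $F$ is the family of all simplices of $\Delta[S\cup N(e)]$.

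(ii) Fix a chamber $x\supset\sigma$. If $\sigma\subset N(e)$ then $\ell(u(x))\geq|\sigma|$. By (B2), for each $u\in W$,
\[
\Pr[u(x)=u]\leq q_{w_0u}/q_{w_0}\leq q^{-\ell(u)}.
\]
Sum over the at most $\omega$ elements $u$ with $\ell(u)\geq|\sigma|$.
\enp

\section{Two Sufficient Conditions}
\label{s:suff}

The first condition rests on the nerve and fiber theorems. Topological statements about a poset refer to its order complex.

\begin{theorem}[\cite{Bjorner03,Quillen78}]
\label{t:tools}
Let $r\geq 0$.
\begin{itemize}
\item[(i)] Let a finite complex be covered by subcomplexes such that, for all $t\geq1$, every nonempty intersection of $t$ of them is $(r-t+1)$-connected. Then the complex is $r$-connected iff the nerve of the cover is.
\item[(ii)] Let $\varphi:P\to P'$ be an order preserving map of finite posets such that $\varphi^{-1}(P'_{\geq y})$ is $r$-connected for all $y\in P'$. Then $P$ is $r$-connected iff $P'$ is.
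\end{itemize}
\end{theorem}

\begin{proposition}
\label{p:nerve}
Let $d\geq 2$ and $M=(2\omega)^{d-1}$. Let $X$ be a subcomplex of $\Delta$ such that any $M$ or fewer simplices of $X$ lie in a cone contained in $X$. Then $X$ is $(d-2)$-connected.
\end{proposition}
\pf
For a nonempty family $F$ of simplices of $X$, let $Q(F)$ be the poset, under inclusion, of the cones $K\subset X$ that contain $F$. We show by induction on $r\geq -1$ that
\begin{equation}
\label{e:rec}
|F|\,(2\omega)^{r+1}\leq M\quad\Longrightarrow\quad Q(F)\text{ is $r$-connected.}
\end{equation}
The case $r=-1$ is the hypothesis. Let $r\geq 0$, so that $Q(F)\neq\emptyset$. Cover $Q(F)$ by the contractible subposets $Q(F)_{\geq K}$, where $K$ ranges over the minimal elements. Each minimal element has the form $K(e,F)$, and so has at most $\omega|F|$ chambers. Let $K_1,\ldots,K_t$ be minimal elements with $2\leq t\leq r+2$, and let $F'$ be the set of all their chambers. Then
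\[
\bigcap_{j=1}^t Q(F)_{\geq K_j}=Q(F'),\qquad |F'|\leq t\omega|F|\leq(2\omega)^{t-1}|F|.
\]
By induction this intersection is $(r-t+1)$-connected, and in particular nonempty. The nerve thus contains every set of at most $r+2$ of its vertices, so it is $r$-connected. Theorem \ref{t:tools}(i) now gives (\ref{e:rec}).

In particular $Q(\{\sigma\})$ is $(d-2)$-connected for every $\sigma\in X$. This includes the poset $Q=Q(\{\emptyset\})$ of all cones in $X$. Let $P$ be the set of pairs $(\sigma,K)$ with $K\in Q$ and $\emptyset\neq\sigma\in K$. Put $(\sigma,K)\leq(\sigma',K')$ if $\sigma\subset\sigma'$ and $K\supset K'$. Project $P$ to the poset of nonempty simplices of $X$ and to the dual of $Q$. For the first projection, the preimage of $\{\sigma':\sigma'\supset\sigma\}$ deformation retracts to $Q(\{\sigma\})$ by $(\sigma',K)\mapsto(\sigma,K)$. For the second, the preimage of $\{K':K'\subset K\}$ deformation retracts to the face poset of $K$ by $(\sigma,K')\mapsto(\sigma,K)$. It is therefore $(d-2)$-connected by Claim \ref{c:shell}. Two applications of Theorem \ref{t:tools}(ii) carry $(d-2)$-connectivity from $Q$ to $P$ and from $P$ to $X$.
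\enp

The second condition is homological. For $\sigma\in\Delta$ let $\lk(\sigma)[S]$ be the subcomplex of $\lk(\sigma)$ induced on its vertices in $S$. We do not require $\sigma\subset S$. Call $S$ \emph{good} if $\lk(\sigma)[S]$ is $(d-|\sigma|-2)$-acyclic for every $\sigma\in\Delta$, and \emph{locally good} if this holds for every nonempty $\sigma$. Thus $S$ is locally good iff it is good in the link of every vertex.

\begin{proposition}
\label{p:cover}
Let $S$ be locally good and let $H=\tH_{d-2}(\Delta[S];\Z)$. For $\sigma\in\Delta$ and $T\subset V$ put
\[
H_\sigma=\ker\left(H\to\tH_{d-2}(\Delta[S\cup\sigma];\Z)\right),\qquad H(T)=\sum_{\sigma\in\Delta[T]}H_\sigma .
\]
Then $\Delta[S\cup T]$ is $(d-3)$-acyclic and $\tH_{d-2}(\Delta[S\cup T];\Z)\cong H/H(T)$.
\end{proposition}
\pf
All chain complexes are augmented. For a subcomplex $L$ of $\Delta[V\setminus S]$ let
\[
Y(L)=\{\rho\in\Delta:\rho\setminus S\in L\},\qquad Y_0=Y(\{\emptyset\})=\Delta[S].
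\]
Let $\sigma\neq\emptyset$ be a maximal simplex of $L$ and let $L'=L\setminus\{\sigma\}$. The simplices of $Y(L)\setminus Y(L')$ are the sets $\sigma\cup\tau$ with $\tau\in\lk(\sigma)[S]$. Hence
\begin{equation}
\label{e:rel}
H_j(Y(L),Y(L'))\cong\tH_{j-|\sigma|}(\lk(\sigma)[S]),
\end{equation}
which vanishes for $j\leq d-2$. Induction on $|L|$ gives
\begin{equation}
\label{e:low}
H_j(Y(L),Y_0)=0\qquad(j\leq d-2).
\end{equation}
Taking $Y(L)=\Delta$ shows that $Y_0$ is $(d-3)$-acyclic. Taking $Y(L)=\Delta[S\cup T]$ then shows that this complex is $(d-3)$-acyclic as well, and that $H$ maps onto its homology in degree $d-2$.

It remains to find the kernel. Let $\bar\sigma$ be the full simplex on $\sigma$, so that $Y(\bar\sigma)=\Delta[S\cup\sigma]$. The map
\[
H_{d-1}(Y(\bar\sigma),Y_0)\to H_{d-1}(Y(\bar\sigma),Y(\partial\sigma))\cong H_{d-1}(Y(L),Y(L'))
\]
is onto, by (\ref{e:low}) for $\partial\sigma$. Therefore $H_{d-1}(Y(L),Y_0)$ is generated by the images of $H_{d-1}(Y(L'),Y_0)$ and $H_{d-1}(Y(\bar\sigma),Y_0)$. By induction it is generated by the images of the groups $H_{d-1}(\Delta[S\cup\rho],Y_0)$ with $\rho\in L$. Take $L=\Delta[T\setminus S]$ and apply the connecting homomorphism. This shows that the kernel lies in $H(T)$. The reverse inclusion is clear.
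\enp

Applying the proposition inside each link, where now $H=0$, gives

\begin{corollary}
\label{c:mono}
Every superset of a good set is good.
\end{corollary}

\section{A Sampling Estimate}
\label{s:key}

By Propositions \ref{p:spread} and \ref{p:cover}, the homology left in degree $d-2$ is killed by adding the sparse but highly correlated set $N(e)$. We now show that an independent sample of the same density kills a fixed fraction of it. For $d=1$ this is a form of Karger's matroid sampling \cite{Karger98} and of the correlation gap for submodular functions \cite{ADSY12}. The hypothesis on $N$ is the spread condition of \cite{FKNP21}, required here only on simplices.

\begin{proposition}
\label{p:key}
Let $\Delta$ be any finite complex whose simplices have at most $d$ vertices. Let $A$ be a finite dimensional vector space with subspaces $A_\sigma$, $\sigma\in\Delta$, and put $A(T)=\sum_{\sigma\in\Delta[T]}A_\sigma$. Let $0<\kappa\leq 1$. Suppose that there is a random set $N$ of vertices such that always $A(N)=A$, and
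\[
\Pr[\sigma\subset N]\leq\kappa^{|\sigma|}\qquad(\sigma\in\Delta).
\]
Then a $\kappa$-random set $T$ satisfies $\E\dim A(T)\geq 2^{-d}\dim A$.
\end{proposition}
\pf
For a nonempty simplex $\sigma$ define
\[
g(T,\sigma)=\dim A(T\cup\sigma)-\dim\sum_{v\in\sigma}A\big((T\cup\sigma)\setminus\{v\}\big)\geq 0 .
\]
The space $A=A(T\cup N)$ is the sum of the spaces $A(T\cup\sigma)$ over $\sigma\in\Delta[N\setminus T]$. Add these in order of increasing $|\sigma|$, starting from $A(T)$. The step for $\sigma$ raises the dimension by at most $g(T,\sigma)$. Thus
\[
\dim A\leq\dim A(T)+\sum_{\emptyset\neq\sigma\in\Delta[N]}g(T,\sigma).
\]
Take expectations, with $N$ independent of $T$. Since $g(T,\sigma)$ depends only on $T\setminus\sigma$, it is independent of the event $\sigma\subset T$, whose probability is $\kappa^{|\sigma|}$. Therefore
\begin{equation}
\label{e:swap}
\dim A\leq\E\dim A(T)+\sum_{\emptyset\neq\sigma\in\Delta}\kappa^{|\sigma|}\,\E g(T,\sigma)
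=\E\Big[\dim A(T)+\sum_{\emptyset\neq\sigma\in\Delta[T]}g(T,\sigma)\Big].
\end{equation}
Now fix $T$, and choose a basis $z_1,\ldots,z_k$ of $A(T)$ with $z_j\in A_{\rho_j}$ and $\rho_j\in\Delta[T]$. Let $\emptyset\neq\sigma\in\Delta[T]$. If $\sigma\not\subset\rho_j$, then $z_j\in A(T\setminus\{v\})$ for some $v\in\sigma$. Hence $g(T,\sigma)\leq|\{j:\sigma\subset\rho_j\}|$. Each $\rho_j$ has at most $2^d-1$ nonempty subsets, so the last sum in (\ref{e:swap}) is at most $(2^d-1)\dim A(T)$.
\enp

\begin{corollary}
\label{c:iter}
Under the same assumptions, let $T$ be the union of $m$ independent $\kappa$-random sets. Then $\Pr[A(T)\neq A]\leq(1-2^{-d})^m\dim A$.
\end{corollary}
\pf
The assumptions pass to any quotient of $A$, equipped with the images of the $A_\sigma$. Expose the $m$ sets in turn. At each step apply Proposition \ref{p:key} to the quotient of $A$ by the subspace generated so far. This gives $\E\dim(A/A(T))\leq(1-2^{-d})^m\dim A$, and Markov's inequality finishes the proof.
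\enp

\section{The Upper Bounds}
\label{s:upper}

\noindent{\bf Proof of Theorem \ref{t:conj}(i).}
Let $M=(2\omega)^{d-1}$ and $b=d\omega M$. Fix a nonempty family $F$ of at most $M$ simplices of $\Delta$. Let $U(e)$ be the set of vertices of $K(e,F)$ that lie in no member of $F$. Then $|U(e)|\leq b$, and $U(e)\subset N(e)$ by Proposition \ref{p:spread}(i). By Proposition \ref{p:spread}(ii), every set of fewer than $q/\omega$ vertices is disjoint from some $N(e)$. We can therefore choose greedily chambers $e_1,\ldots,e_t$, with $t\geq q/(b\omega)$, such that the sets $U(e_j)$ are pairwise disjoint.

The events $U(e_j)\subset S$ are independent, and each has probability at least $p^b$. If one of them occurs and $F\subset X_p$, then $F$ lies in a cone contained in $X_p$. There are at most $n^M$ families $F$, so Proposition \ref{p:nerve} gives
\[
f(\Delta,p)\leq n^M(1-p^b)^{q/(b\omega)}\leq n^M\exp\left(-\frac{p^bq}{b\omega}\right).
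\]
Finally $n\leq q^{O(1)}$ by (B3).
\enp

We turn to Theorem \ref{t:thr}(i). Fix $n$ and $q$, and consider all buildings of rank $d$, irreducible or not, that have at most $n$ simplices and at least $q+1$ chambers on every panel. Let $\theta_d(p)$ be the largest probability, over these buildings, that a $p$-random set is not good. Clearly $\theta_1(p)\leq e^{-pq}$. In the next proof, the passage from fields to $\Z$ follows Hoffman, Kahle and Paquette \cite{HKP17}. Sampling first a dominating set and then connectors is modelled on the treatment of graphs in \cite{CGK14}.

\begin{proposition}
\label{p:rec}
For $d\geq 2$,
\[
\theta_d(p)\leq n\,\theta_{d-1}(p/2)+4n^3\exp\left(-\frac{pq}{2^{d+2}\omega}\right).
\]
\end{proposition}
\pf
Let $\kappa=\omega/q$, $m=\lfloor p/(4\kappa)\rfloor$ and $\gamma=1-2^{-d}$. The bound is trivial if $m=0$, so assume $m\geq1$. Let $S_0$ be $(p/2)$-random, and let each of $T,T'$ be a union of $m$ $\kappa$-random sets, with all choices independent. Since $p/2+2m\kappa\leq p$, we may couple these with a $p$-random set $S$ so that $S\supset S_0\cup T\cup T'$.

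The link of a vertex is a building of rank $d-1$ with the same bounds $n$ and $q$. Hence $S_0$ is locally good except with probability at most $n\theta_{d-1}(p/2)$. Condition on such an $S_0$, and define $H$ and $H_\sigma$ from it as in Proposition \ref{p:cover}. By Corollary \ref{c:mono}, $S$ is locally good. By Proposition \ref{p:cover}, $S$ is then good provided that $H(T)+H(T')=H$.

For every chamber $e$ the complex $\Delta[S_0\cup N(e)]$ is a cone, so $H(N(e))=H$ by Claim \ref{c:shell} and Proposition \ref{p:cover}. For random $e$ we have $\Pr[\sigma\subset N(e)]\leq\kappa^{|\sigma|}$, by Proposition \ref{p:spread}(ii). Thus Corollary \ref{c:iter} applies to $H'\otimes\F$ for any quotient $H'$ of $H$ and any field $\F$, with $A_\sigma$ the span of the image of $H_\sigma$. All these spaces have dimension at most $n$.

Apply it first to $H\otimes\mathbb{Q}$ and $T$. Except with probability at most $n\gamma^m$, the group
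\[
H'=H/H(T)\cong\tH_{d-2}(\Delta[S_0\cup T];\Z)
\]
is finite. Condition on such a $T$. The order of $H'$ is the order of the torsion in the cokernel of the top boundary matrix of $\Delta[S_0\cup T]$. It therefore divides every nonzero minor of maximal size. The matrix has at most $n$ columns, each of norm $\sqrt d$, so $|H'|\leq d^{n/2}$ by Hadamard's inequality. In particular at most $n^2$ primes divide $|H'|$.

For each of these primes $l$, apply Corollary \ref{c:iter} to $H'/lH'$ and $T'$. Except with probability at most $n^3\gamma^m$, the image of $H(T')$ spans all these spaces, and hence generates $H'$. The two exceptional probabilities add up to at most
\[
2n^3\gamma^m\leq 4n^3\exp\left(-\frac{pq}{2^{d+2}\omega}\right).
\]
\enp

To pass from homology to homotopy we need simple connectivity. In a polar space, a \emph{quadrangle} is a sequence of points $x_1,\ldots,x_4$ such that $x_j$ is collinear with $x_{j+1}$ but not with $x_{j+2}$, with indices modulo $4$. A \emph{center} of the quadrangle is a point collinear with all four.

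\begin{claim}
\label{c:rank3}
Let $\Lambda$ be the building of points, lines and planes of a finite projective $3$-space, or of a finite thick polar space of rank $3$. Let $S$ be a good set that contains all lines and planes. In the polar case assume also that $S$ contains a center of every quadrangle. Then $\Lambda[S]$ is simply connected.
\end{claim}
\pf
The simply connected complex $\Lambda$ arises from the connected complex $\Lambda[S]$ by adding the stars of the points $x\notin S$. The fundamental group of $\lk(x)$ is generated by apartments. By van Kampen's theorem, it suffices to contract each such apartment in $\Lambda[S]$.

An apartment of $\lk(x)$ is a cycle $L_1,P_1,\ldots,L_k,P_k$ of lines and planes through $x$, where $P_j\supset L_j\cup L_{j+1}$. Here $k=3$ in the projective case and $k=4$ in the polar case. As $S$ is good, each $L_j$ contains a point $x_j\in S$. The triangles $\{x_j,L_j,P_{j-1}\}$ and $\{x_j,L_j,P_j\}$ allow us to replace $L_j$ by $x_j$ in the cycle. In the same way we may then replace $P_j$ by the line $x_jx_{j+1}$.

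If $k=3$, the resulting cycle lies in the star of the plane $x_1x_2x_3$, which belongs to $S$. If $k=4$, the points $x_j$ form a quadrangle; let $y\in S$ be a center. Reversing the two replacements, with the planes $yx_jx_{j+1}$ and the lines $yx_j$, moves the cycle into the star of $y$. In both cases it contracts.
\enp

In the types $A_4,B_4,F_4$, number the nodes $1,2,3,4$ along the diagram so that the edge $12$ has label $3$. The link of a vertex of type $4$ is then a projective $3$-space, or in type $F_4$ a polar space of rank $3$. Its points, lines and planes have types $1,2,3$.

\begin{proposition}
\label{p:sc}
Let $\Delta$ be irreducible of rank $d\geq 4$ and not of type $D_4$, and let $S$ be good. In type $F_4$ assume also that, in the link of each vertex of type $4$, the set $S$ contains a center of every quadrangle. Then $\Delta[S]$ is simply connected.
\end{proposition}
\pf
The hypotheses persist when $S$ is enlarged, by Corollary \ref{c:mono}. We make three observations.

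(a) If $\lk(v)[S]$ is simply connected for all $v\in V_i$, then replacing $S$ by $S\cup V_i$ does not change the fundamental group of $\Delta[S]$. This follows from van Kampen's theorem, since no two vertices of $V_i$ are adjacent.

(b) The assumption in (a) holds if $i$ is an inner node of the diagram. Indeed, $\lk(v)$ is then a join of two buildings, of ranks at least $1$ and at least $2$. Each of them is itself a link in $\Delta$. So $\lk(v)[S]$ is the join of a nonempty complex and a connected one.

(c) If $S\supset V_J$ with $|J|=3$, then $\Delta[S]$ is simply connected. To see this, recall that the type-selected subcomplexes of a building are shellable \cite{Bjorner84}. Thus $\Delta[V_J]$ is simply connected, and $\lk(v)[V_J]$ is connected for $v\notin V_J$. Every other vertex of $\lk(v)$ has a neighbour in $\lk(v)[V_J]$. So the vertices of $S\setminus V_J$ can be added one by one, each along a connected link.

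By (a) and (b) we may assume that $S$ contains all vertices of the inner types. If there are at least three inner nodes, we are done by (c). The remaining types are $A_4,B_4,F_4$ and $D_5$, each with two inner nodes. In the first three, Claim \ref{c:rank3} and (a) allow us to add $V_4$, and then (c) applies. In type $D_5$ there is an end node $i$ whose vertices have links of type $A_4$. By the case just proved and (a), we may add $V_i$, and again (c) applies.
\enp

\noindent{\bf Proof of Theorem \ref{t:thr}(i).}
Proposition \ref{p:rec} and induction on $d$ give $\theta_d(p)\leq n^{O(1)}e^{-cpq}$ with $c=c(d)>0$. By (B3), the factor $n^{O(1)}$ is at most $q^{O(1)}$. If $S$ is good then $X_p$ is $(d-2)$-acyclic. This proves the first assertion, and for $d=2$ also the second.

For $d\geq4$ the second assertion follows from Proposition \ref{p:sc} and the Hurewicz theorem, once the extra hypothesis in type $F_4$ is checked. Let $x_1,\ldots,x_4$ be a quadrangle in a polar space of rank $3$, and let $P$ be a plane on the line $x_1x_2$. The points of $P$ collinear with $x_3$ form a line through $x_2$ that misses $x_1$. Those collinear with $x_4$ form a line through $x_1$ that misses $x_2$. The two lines meet in a center that is not on $x_1x_2$. Distinct planes thus give distinct centers, so there are at least $q+1$ centers. The extra hypothesis therefore fails with probability at most $n^5e^{-pq}$.
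\enp

\section{The Lower Bounds}
\label{s:lower}

Choose $i\in I$ with $q_i=q$, and let $\mathcal{T}$ be the set of panels of type $I\setminus\{i\}$. For $\tau\in\mathcal{T}$ let $\Pi_\tau\subset V_i$ consist of the $q+1$ vertices that complete $\tau$ to a chamber. Call $\tau$ \emph{isolated} if $\tau\subset S$ and $\Pi_\tau\cap S=\emptyset$. A $(d-2)$-cycle of $X_p$ whose support contains an isolated panel is not a boundary.

\medskip
\noindent{\bf Proof of Theorem \ref{t:conj}(ii).}
Fix $\tau\in\mathcal{T}$, an apartment containing it, and the wall of that apartment through $\tau$. The wall is a $(d-2)$-sphere with at most $d\omega\leq b$ vertices. It is an induced subcomplex of $\Delta$ and contains no chamber, so it misses $\Pi_\tau$. With probability at least $p^b(1-p)^{q+1}$, the wall lies in $X_p$ and $\tau$ is isolated.
\enp

\noindent{\bf Proof of Theorem \ref{t:thr}(ii).}
We may assume that $pq\geq1$. Let $\nu_J$ be the number of simplices of type $J\neq\emptyset$. By (B1) and (B2), $\nu_J\geq q^k$, where $k$ is the number of reflections of $W$ outside $W_{I\setminus J}$. These include the elements of $J$ and a reflection $jj'j$, where $j\in J$ and $j'$ is adjacent to $j$ in the diagram. Hence
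\begin{equation}
\label{e:nu}
\nu_J\geq q^{|J|+1}.
\end{equation}
Put $\lambda=(1-p)^{-q-1}\leq q^{1-\epsilon+o(1)}$. The number $Z$ of isolated panels has mean $\mu=|\mathcal{T}|p^{d-1}/\lambda$. For independent uniform $\tau,\tau'\in\mathcal{T}$,
\[
\frac{\E Z^2}{\mu^2}=\E_{\tau,\tau'}\left[p^{-|\tau\cap\tau'|}(1-p)^{-|\Pi_\tau\cap\Pi_{\tau'}|}\right].
\]
If $\tau\cap\tau'$ has type $J\neq\emptyset$, the bracket is at most $\lambda p^{-|J|}$. By (B2) this case has probability at most $1/\nu_J$. If $\tau\cap\tau'=\emptyset$, the bracket is at most $1+\lambda|\Pi_\tau\cap\Pi_{\tau'}|/(q+1)$, by convexity. Moreover $\E|\Pi_\tau\cap\Pi_{\tau'}|=(q+1)^2/\nu_{\{i\}}$. Using (\ref{e:nu}) we obtain
\[
\frac{\E Z^2}{\mu^2}\leq 1+\frac{2\lambda}{q}+\frac{2^{d-1}\lambda}{q}=1+o(1).
\]
By Chebyshev's inequality, $Z\geq\mu/2$ with probability tending to $1$.

Let $X'=\Delta[S\setminus V_i]$. Call a panel of $X'$ a \emph{bridge} if it lies in the support of no $(d-2)$-cycle of $X'$. The boundaries of the bridges are linearly independent. So the number of bridges is at most the number of simplices of $X'$ with $d-2$ vertices. Every such simplex of $\Delta[V\setminus V_i]$ lies in more than $q$ members of $\mathcal{T}$. The expected number of bridges is therefore at most $(d-1)|\mathcal{T}|p^{d-2}/q$.

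Since $X'$ is independent of $S\cap V_i$, the expected number of isolated bridges is at most $(d-1)\mu/(pq)=o(\mu)$. With probability tending to $1$, some isolated panel is thus not a bridge, and then $\tH_{d-2}(X_p;\Z)\neq0$.
\enp

\section{Fibering of the Coxeter Group}
\label{s:fib}

The first half of Corollary \ref{c:fib} follows from Theorem \ref{t:conj} by the construction of Jankiewicz, Norin and Wise \cite{JNW21}, as extended in \cite{SZ23}. We include the short argument.

\medskip
\noindent{\bf Proof of Corollary \ref{c:fib}.}
Let $S$ be $\frac12$-random. For each $J\subset I$, the symmetric difference $S_J=S\triangle V_J$ is also $\frac12$-random. When $q$ is large, Theorem \ref{t:conj} and the remark after it let us fix $S$ so that all $2^d$ complexes $\Delta[S_J]$ are $(d-2)$-connected.

Let $R$ be the union of those faces of the cube $[-1,1]^V$ whose free coordinates form a simplex of $\Delta$. Since $\Delta$ is a flag complex, $R$ is a $d$-dimensional aspherical cube complex with fundamental group $\Gamma'_\Delta$, and all its vertex links are copies of $\Delta$ \cite{Davis08}. For a vertex $x\in\{\pm1\}^V$ let
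\[
J(x)=\Big\{i\in I:\prod_{u\in V_i}x_u=-1\Big\}.
\]
Direct the edge at $x$ in coordinate $v$ away from $x$ iff $v\in S_{J(x)}$. The two ends of an edge agree on its direction. Parallel edges of a cube receive the same direction, because adjacent vertices of $\Delta$ have distinct types.

We obtain a Morse function $R\to\mathbb{R}/\Z$ whose ascending and descending links at $x$ are $\Delta[S_{J(x)}]$ and $\Delta[S_{I\setminus J(x)}]$. Every vertex has an outgoing edge, so there is a directed cycle and the induced homomorphism $\Gamma'_\Delta\to\Z$ has infinite image. By Bestvina--Brady theory \cite{BB97}, if all ascending and descending links are $(d-2)$-connected, then the kernel is of type $F_{d-1}$.

For the second half, note that
\[
\chi(R)=2^{|V|}\sum_{\sigma\in\Delta}(-1/2)^{|\sigma|}.
\]
The chambers outnumber the simplices of any other type by a factor of more than $q$, so $\chi(R)\neq0$ for $q\geq4^d$. Suppose that a finite index subgroup of $\Gamma_\Delta$ maps onto $\Z$ with kernel of type $FP_d$. Then so does its intersection with $\Gamma'_\Delta$. Hence a finite cover of $R$ has an infinite cyclic cover with finite dimensional rational homology. The Wang sequence then gives $\chi(R)=0$, a contradiction.
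\enp

\section{Concluding Remarks}
\label{s:con}

A random half of the vertices of a sufficiently thick building spans a $(d-2)$-connected complex, and in most types so does a random fraction of order $\log q/q$. Three questions are left open.
\begin{itemize}
\item
Theorem \ref{t:thr} locates the threshold only up to a factor depending on $d$. It seems plausible that $X_p$ becomes $(d-2)$-acyclic as soon as its last isolated panel disappears. This would determine the constant in each type.
\item
In the types $A_3$, $B_3$ and $D_4$, our results give $(d-2)$-connectivity only for $p\geq q^{-\eta}$, with a small constant $\eta>0$. Simple connectivity is the only missing property. Does it have a higher threshold than $(d-2)$-acyclicity in these types?
\item
Spherical buildings are coboundary expanders \cite{LMM16}. Is the same true of $X_p$ when $p\geq C\log q/q$ for a large constant $C$? Proposition \ref{p:key} controls dimensions rather than weights, and does not answer this.
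\end{itemize}

\end{document}
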